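\documentclass{lmcs}
\usepackage{hyperref}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\cls#1{\overline{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bx}{box}

\begin{document}

\title[Box Covers and Parity Tournaments]{Box Covers in Three Dimensions and Domination in Parity Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study a covering problem of B\'ar\'any and Lehel: out of a finite
set of points in $\R^d$, select as few as possible so that the
axis-parallel boxes spanned by pairs of selected points contain the
whole set. The number of points needed is bounded by a function
$g(d)$ of the dimension alone. Its exact value has been known only
for the line and the plane; in three dimensions, the known bounds
were $16\le g(3)\le 64$. P\'alv\"olgyi and Gy\'arf\'as traced the
difficulty to the so-called parity tournaments, where one point beats
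another if it is larger in an odd number of the three coordinates.
They proved that 17 vertices suffice to dominate any such tournament,
suggested that three might, and posed the problem of finding the true
number. We show that it is four. For the upper bound, we locate a
critical triple of thresholds through a fixed-point argument, and
exhibit a linear certificate that rules out every triple not providing
four dominating vertices. For the lower bound, we give an explicit
set of 64 points. As a consequence, we obtain that $g(3)=38$.
\end{abstract}

\maketitle

\section{Introduction}

Replacing a large set by a few of its own elements, in such a way that
all the others are accounted for, is a recurring task in
combinatorics. How few can be depends heavily on what ``accounted
for'' means. If every point must lie in the convex hull of the
selected ones then, already in the plane, nothing can be discarded
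from a set in convex position. If every vertex of a tournament must be
selected or beaten by a selected one, then no constant number of
vertices suffices~\cite{Erdos}.

Against this background, a theorem of B\'ar\'any and Lehel~\cite{BL}
comes as a surprise. Say that a point is accounted for if it lies in
the axis-parallel box spanned by two selected points. Then every finite
subset of $\R^d$ is accounted for by a number of its points that
depends only on~$d$. The least such number, $g(d)$, is the
$d$-dimensional \emph{box-cover number}.

\begin{exa}
On the line, the two extreme points do the job, and $g(1)=2$. In the
plane, we can select a leftmost, a rightmost, a lowest, and a highest
point. All four may be necessary: in
$\{(1,2),(2,1),(3,4),(4,3)\}$, no point lies in the box spanned by two
others. Thus, $g(2)=4$.
\end{exa}

One might guess from this that the $2d$ extreme points always
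suffice, but the guess is far off. There are $2^{2^{d-1}}$ points in
$\R^d$ none of which lies in the box of two others~\cite{BL}; in
particular, $g(3)\ge16$. The general upper bound of~\cite{BL} was
improved by Pach~\cite{Pach}, then by Alon, Brightwell, Kierstead,
Kostochka, and Winkler~\cite{ABKKW}, and then by P\'alv\"olgyi and
Gy\'arf\'as~\cite{PG}, who reached $O(2^{2^{d-1}}d\log d)$.

That last paper is the one closest to our work. It treats separately
the first open case, $d=3$, and lowers the bound there from $3^{14}$ to
$64$. The method associates sixteen tournaments to each point set and
joins together a dominating set for each. Six of these tournaments are
linear orders, and need one vertex. Eight are majority tournaments of
three linear orders, and need at most three~\cite{ABKKW}. The
remaining two are the \emph{parity tournaments}: $u$ beats $v$ if $u$
is larger in an odd number of coordinates or, for the other one, in an
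even number.

\begin{exa}\label{exa:four}
Consider the points $a=(2,1,1)$, $b=(3,4,2)$, $c=(1,2,3)$, and
$e=(4,3,4)$ under the odd rule. Then $b$ beats $a$, and $e$ beats $c$,
in all three coordinates. The other four pairs form the cycle
$a\to c\to b\to e\to a$. Thus, each point of $\{a,b\}$ beats exactly
one point of $\{c,e\}$, and conversely. We will return to this pattern
in Section~\ref{sec:lower}.
\end{exa}

Writing $m$ for the largest domination number of a parity tournament,
the count just described gives $g(3)\le 30+2m$. It is proved
in~\cite{PG}, through fractional domination and random sampling, that
$m\le17$. The possibility that $m=3$ is pointed out there, and the
determination of $m$ is posed as Problem~1. Here we solve that problem
and, with it, the three-dimensional case of the box-cover problem. Our
results are as follows:

\smallskip
1/ there is a parity tournament on 64 vertices that no three vertices
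dominate;

2/ every parity tournament is dominated by four vertices, so that
$m=4$;

3/ nothing is lost, in any dimension, by dominating the tournaments
one at a time; hence $g(3)=30+2m=38$.
\smallskip

The second of these is the main one, and it uses no sampling. We cut
space into eight octants by means of three thresholds, one for each
coordinate, and record in a four-vertex digraph which octants contain
a point that dominates which others. If this digraph is strongly
connected, four dominating points can be read from it. If it is not,
it indicates a direction in which to move the thresholds. By the
Poincar\'e--Miranda theorem there is a critical position, where a
convex combination of the directions indicated nearby vanishes. On the
other hand, a failure of strong connectivity yields a linear
functional that is positive on all those directions.

\section{Preliminaries and notation}\label{sec:prelim}

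We write $[n]=\{1,\ldots,n\}$. Point sets are finite and nonempty
unless we say otherwise. A set $V\subseteq\R^d$ is in \emph{general
position} if no two of its points agree in any coordinate. Such a set
amounts to $d$ linear orders on $V$. Since only these orders will
matter, we are free to replace coordinates by ranks, so that each
coordinate maps $V$ bijectively onto $[n]$, where $n=|V|$.

\subsection{Boxes and covers}

For $p,q\in\R^d$, let $\bx(p,q)$ be the set of all $x$ such that
$\min(p_i,q_i)\le x_i\le\max(p_i,q_i)$ for every $i\in[d]$. A
\emph{box cover} of $V$ is a subset $P\subseteq V$ such that each point
of $V$ lies in $\bx(p,q)$ for some $p,q\in P$. Then $g(d)$ is the least
integer such that every finite $V\subseteq\R^d$ has a box cover with at
most that many points.

Restricting to general position does not change $g(d)$. Indeed, given
any $V$, break the ties in each coordinate arbitrarily and pass to
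ranks. If the rank of $v$ lies between those of $p$ and $q$ in every
coordinate, then $v\in\bx(p,q)$. Thus, a box cover of the ranked set is
one of $V$.

\subsection{Tournaments and domination}

In a tournament, we write $u\to v$ when $u$ beats $v$. We say that $u$
\emph{dominates} $v$ if $u=v$ or $u\to v$. A set $P$ dominates a set
$X$ if every element of $X$ is dominated by some element of $P$; when
$P=\{u\}$, we say that $u$ dominates $X$. In particular, every vertex
dominates the empty set. The \emph{domination number} $\dom(T)$ is the
least size of a set that dominates all the vertices of~$T$.

A \emph{rule} in dimension $d$ is a set $R\subseteq\{-1,1\}^d$ that
contains exactly one of $s$ and $-s$ for every sign vector $s$. There
are $2^{2^{d-1}}$ rules. For $V$ in general position, each rule defines
a tournament $T_R(V)$ on $V$ by
\[
u\to v \quad\text{if and only if}\quad \sgn(u-v)\in R,
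\]
where signs are taken coordinatewise. These are the $d$-coordinate
tournaments of~\cite{PG}. We let $\delta(R)$ be the supremum of
$\dom(T_R(V))$ over all such $V$.

In dimension three, we call a sign vector \emph{positive} if the
product of its entries is $1$, and \emph{negative} otherwise. The
positive ones form the rule
\[
\Sigma=\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\},
\]
and the negative ones form the rule $-\Sigma$. Two distinct elements of
$\Sigma$ agree in exactly one coordinate, so their inner product is
$-1$. In $T_\Sigma(V)$ we have
\begin{equation}\label{eqn:parity}
u\to v \quad\text{if and only if}\quad (u_1-v_1)(u_2-v_2)(u_3-v_3)>0,
\end{equation}
that is, if $u$ is larger in an odd number of coordinates. We call
this \emph{the} parity tournament of $V$. Negating all points turns
$T_{-\Sigma}$ into $T_\Sigma$, whence $m=\delta(\Sigma)=\delta(-\Sigma)$.

\subsection{Two classical tools}

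A digraph is \emph{semicomplete} if every two distinct vertices are
joined by an arc in at least one direction. A \emph{root} of a digraph
is a vertex from which every vertex can be reached along a directed
path, and the digraph is \emph{strongly connected} if all its vertices
are roots. The second part of the next statement is the semicomplete
form of Camion's theorem~\cite{Camion}; we recall the usual argument.

\begin{prop}\label{prop:camion}
Let $D$ be a finite, nonempty, semicomplete digraph. Then:
\begin{enumerate}
\item $D$ has a root;
\item if $D$ is strongly connected and has at least two vertices, then
some directed cycle visits every vertex exactly once.
\end{enumerate}
\end{prop}

\proof
(1) Take a vertex $s$ that reaches as many vertices as possible. If $s$
did not reach $r$, there would be an arc from $r$ to $s$, and $r$ would
reach more.

(2) Let $C$ be a longest directed cycle, where length two is allowed,
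and write $c^+$ for the successor of $c$ on it. Let $x\notin C$. If
there is an arc from some $c\in C$ to $x$, then by maximality there is
none from $x$ to $c^+$, so there is one from $c^+$ to $x$. Going around
the cycle, $x$ receives an arc from every vertex of $C$ and sends none
to $C$. Let $A$ be the set of these vertices $x$. Let $B$ consist of
the other vertices outside $C$; they receive no arc from $C$, and hence
send one to every vertex of $C$. A path from $A$ to $C$ must use an arc
from $A$ to $B$, and so must a path from $C$ to $B$. Thus, if
$A\cup B\neq\emptyset$, there is an arc from some $a\in A$ to some
$b\in B$. Inserting $a,b$ between $c$ and $c^+$ then lengthens $C$, a
contradiction.
\qed

Our other tool is a well-known equivalent of Brouwer's fixed-point
theorem; see~\cite{Kulpa}.

\begin{thm}[Poincar\'e--Miranda]\label{th:miranda}
Let $F:[a,b]^d\to\R^d$ be continuous. Assume that, for every $i\in[d]$,
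we have $F_i(x)\ge0$ whenever $x_i=a$, and $F_i(x)\le0$ whenever
$x_i=b$. Then $F(x)=0$ for some $x\in[a,b]^d$.
\end{thm}

\section{Previous work and related facts}\label{sec:previous}

We first go over the connection between box covers and domination
found in~\cite{PG}. Then we add the observation that the resulting
inequality is, in fact, an equality, and we review what is known about
its terms in dimension three.

\subsection{Covers in terms of domination}

The implication from (2) to (1) below is the argument behind Theorem~1
of~\cite{PG}.

\begin{prop}\label{prop:cover}
Let $V\subseteq\R^d$ be in general position and let $P\subseteq V$. The
following are equivalent:
\begin{enumerate}
\item $P$ is a box cover of $V$;
\item $P$ dominates $T_R(V)$ for every rule $R$.
\end{enumerate}
\end{prop}

\proof
Points of $P$ are always covered and always dominated. For
$v\in V\setminus P$, let $A=\{\sgn(p-v):p\in P\}$. Then $v$ lies in a
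box spanned by two points of $P$ exactly when $A$ contains two opposite
vectors, and $P$ dominates $v$ in $T_R(V)$ exactly when $A$ meets $R$.
If $A$ contains two opposite vectors, it meets every rule. Otherwise,
we can choose from each opposite pair a vector outside $A$, and these
choices form a rule that $A$ does not meet.
\qed

\subsection{An exact formula}

For a matching lower bound, we take the classical lexicographic
configuration of $2^{2^{d-1}}$ points (see~\cite{BL,PG}) and substitute
a different extremal set for each of its points.

\begin{thm}\label{th:sum}
For every $d\ge1$, we have $g(d)=\sum_R\delta(R)$, where $R$ ranges over
all the rules in dimension $d$.
\end{thm}

\proof
By Proposition~\ref{prop:cover}, the union of one dominating set for
each rule is a box cover. This gives $g(d)\le\sum_R\delta(R)$, as
in~\cite{PG}.

Conversely, fix a set $V_R$ in general position for each rule $R$.
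Number the opposite pairs of sign vectors from $1$ to $k=2^{d-1}$, let
$R^{(j)}$ be the element of $R$ in the $j$-th pair, and put
\[
b_R=\sum_{j=1}^{k}3^{-j}R^{(j)}.
\]
Let $R'\neq R$, and let $j$ be the first pair at which they differ. The
$j$-th term of $b_R-b_{R'}$ is $2\cdot3^{-j}R^{(j)}$. In each
coordinate, the later terms add up to less than $3^{-j}$ in absolute
value. Therefore $\sgn(b_R-b_{R'})=R^{(j)}\in R$.

Now let $W_R=b_R+\varepsilon V_R$ and $W=\bigcup_R W_R$. For small
enough $\varepsilon>0$, the sets $W_R$ are disjoint, $W$ is in general
position, and $\sgn(u-v)=\sgn(b_R-b_{R'})$ whenever $u\in W_R$,
$v\in W_{R'}$, and $R\neq R'$. Hence, in $T_R(W)$, every point of $W_R$
beats every point outside $W_R$.

Let $P$ be a box cover of $W$. It dominates $T_R(W)$ by
Proposition~\ref{prop:cover}, and points outside $W_R$ dominate nothing
in $W_R$. So $P\cap W_R$ dominates $T_R(W_R)$, which is a copy of
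$T_R(V_R)$. Adding over all rules, $|P|\ge\sum_R\dom(T_R(V_R))$. As the
sets $V_R$ were arbitrary, the theorem follows.
\qed

\subsection{The sixteen rules in dimension three}\label{ss:sixteen}

The following classification appears in~\cite{PG}. A rule $R$ in
dimension three is determined by $R\cap\Sigma$, which can be any subset
of $\Sigma$.

If $|R\cap\Sigma|=2$, then these two vectors share the sign of one
coordinate, and $R$ consists of the four vectors with that sign there.
For these six rules, $T_R(V)$ is a linear order and $\delta(R)=1$.

If $|R\cap\Sigma|$ is $1$ or $3$, then $R$ consists of one sign vector
together with the three that differ from it in a single entry. Up to
reversing coordinates, each of these eight rules is the \emph{majority
rule}, where $u\to v$ if $u$ is larger in at least two coordinates.

The two remaining rules are $\Sigma$ and $-\Sigma$. Before we turn to
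them, we state the known result for majority, with a short proof that
keeps our count self-contained.

\begin{thmC}[\cite{ABKKW}]\label{th:majority}
If $R$ is the majority rule in dimension three, then $\delta(R)=3$.
\end{thmC}

\proof
List $V$ as $v^1,\ldots,v^n$ by decreasing third coordinate. Say that
$w\in V$ \emph{bounds} a set if $w$ is at least as large as each of its
points in both of the first two coordinates; in that case $w$ dominates
the set. Let $k\ge1$ be largest such that some $w$ bounds
$\{v^1,\ldots,v^k\}$. If $k=n$, we are done. Otherwise, let $a$ and $b$
maximize the first and the second coordinate, respectively, over
$\{v^1,\ldots,v^{k+1}\}$. One of them is $v^{k+1}$, since $w$ does not
bound this set. A later point that beats both $a$ and $b$ would have to
exceed both in the first two coordinates, and so would bound this set.
Hence $\{w,a,b\}$ dominates~$V$.

For the lower bound, take the familiar triangle of triangles. The points
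$p^1=(0,1,2)$, $p^2=(1,2,0)$, $p^3=(2,0,1)$ form a directed triangle.
The nine points $p^i+p^j/10$ form three directed triangles, or blocks,
that beat one another cyclically. Two vertices of the same block leave
undominated the block that beats it. If two vertices lie in different
blocks, one of these blocks beats the other, and its single selected
vertex does not dominate it.
\qed

Putting this together with Theorem~\ref{th:sum}, we get
\begin{equation}\label{eqn:count}
g(3)=6\cdot1+8\cdot3+2m=30+2m.
\end{equation}

\section{The lower bound: Three vertices do not suffice}\label{sec:lower}

We obtain our example by iterating the pattern of
Example~\ref{exa:four}. We describe first the tournaments, and only
then the points.

\subsection{A family of parity tournaments}

\begin{defi}
For $n\ge1$, the tournament $T_n$ has as vertices the binary strings of
length $n$. Let $u$ and $v$ first differ at position $i$, with $u_i=1$
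and $v_i=0$. Then $u\to v$ if either $i=n$, or $i<n$ and
$u_{i+1}\neq v_{i+1}$. Otherwise, $v\to u$.
\end{defi}

The \emph{halves} $H_0$ and $H_1$ of $T_n$ consist of the strings that
start with $0$ and with $1$, respectively. For $n\ge2$, each half $H_a$
is a copy of $T_{n-1}$, whose own halves are the \emph{quarters}
$Q_{a0}$ and $Q_{a1}$ given by the first two bits. The arcs between
$H_0$ and $H_1$ are exactly those of the cycle
\[
Q_{00}\to Q_{10}\to Q_{01}\to Q_{11}\to Q_{00},
\]
where every vertex of each quarter beats every vertex of the next. We
will use this in the following form:
\begin{itemize}
\item[($*$)] within the opposite half, a vertex dominates one entire
quarter and no vertex of the other quarter; vertices of the same
quarter dominate the same one.
\end{itemize}

\begin{lem}\label{lem:realize}
For every $n\ge1$, $T_n$ is the parity tournament of a set of points in
$\R^3$.
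\end{lem}

\proof
We prove by induction that $T_n$ is given by three linear orders, in
one of which all of $H_0$ lies below all of $H_1$. Since
Expression~\eqref{eqn:parity} is symmetric in the coordinates, that
order can be whichever of the three we wish. For $n=1$, put $0$ below
$1$ in all three.

For $n\ge2$, realize $H_1$ with $Q_{10}$ below $Q_{11}$ in the first
order, and realize $H_0$ with $Q_{00}$ below $Q_{01}$ in the second.
Keeping the three orders within each half, merge them as follows:
\[
\begin{array}{ll}
\text{first order:}  & Q_{10}<H_0<Q_{11},\\
\text{second order:} & Q_{00}<H_1<Q_{01},\\
\text{third order:}  & H_0<H_1.
\end{array}
\]
Arcs within each half are unchanged. For $u\in Q_{1a}$ and
$v\in Q_{0b}$, the number of orders in which $u$ is above $v$ is
$a+(1-b)+1$. This is odd exactly when $a\neq b$, as required. The third
order separates the halves.
\qed

For $n=2$, this construction gives the four points of
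Example~\ref{exa:four}.

\subsection{Main result for the lower bound}

Each further level of the recursion excludes one more way of
dominating with few vertices.

\begin{lem}\label{lem:levels}
The following hold in $T_n$:
\begin{enumerate}
\item for $n\ge2$, no vertex dominates $T_n$;
\item for $n\ge3$, no vertex dominates a half;
\item for $n\ge4$, no two vertices from different halves dominate a
half;
\item for $n\ge5$, no set of three vertices that meets both halves
dominates $T_n$;
\item for $n\ge6$, no set of three vertices dominates $T_n$.
\end{enumerate}
\end{lem}

\proof
Throughout, $H$ and $H'$ denote the two halves, in either order. We
apply the earlier items to them, as copies of $T_{n-1}$.

(1) By ($*$), every vertex misses a quarter.

(2) A vertex does not dominate the opposite half, by ($*$), nor its own
half, by~(1).

(3) Suppose that $u\in H$ and $v\in H'$ together dominate $H$. By
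($*$), there is a half of $H$ in which $v$ dominates nothing. Then $u$
dominates that half of $H$, against~(2).

(4) Suppose that $u,v\in H$ and $w\in H'$ dominate $T_n$. By ($*$),
there is a half of $H$ in which $w$ dominates nothing, so $\{u,v\}$
dominates it. By (3), $u$ and $v$ lie in the same half of $H$, that is,
in the same quarter of $T_n$. By ($*$) again, there is a half of $H'$
in which neither of them dominates anything. Then $w$ dominates that
half of $H'$, against~(2).

(5) Suppose that three vertices dominate $T_n$. By (4), they all lie in
one half $H$. They dominate $H$; so, by (4) applied to $H$, they all
lie in one quarter of $T_n$. By ($*$), they miss a quarter in $H'$.
\qed

A smaller dominating set could be enlarged to one with exactly three
vertices. Thus, Lemmas~\ref{lem:realize} and~\ref{lem:levels}, applied
to $T_6$, give:

\begin{thm}\label{th:lower}
There is a set of $64$ points in $\R^3$ whose parity tournament has
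domination number at least four.
\end{thm}

\section{The upper bound: Four vertices suffice}\label{sec:upper}

For this whole section, fix a set $V\subseteq\R^3$ of $n$ points such
that each coordinate maps $V$ bijectively onto $[n]$. Domination refers
to its parity tournament $T$.

A \emph{threshold} is a point $t\in\R^3$. For each sign vector $s$, it
determines an \emph{open} and a \emph{closed} octant of $V$:
\begin{align*}
V_s(t)&=\{v\in V: s_i(v_i-t_i)>0 \text{ for all } i\in[3]\},\\
\cls{V}_s(t)&=\{v\in V: s_i(v_i-t_i)\ge0 \text{ for all } i\in[3]\}.
\end{align*}
We call these octants positive or negative according to $s$. Our plan is
to choose one point from each positive octant, and to have it dominate
both the opposite octant and one other positive octant.

\subsection{The digraph of a threshold: main property}

The first of these two duties comes for free. The second is decided by
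a single coordinate.

\begin{lem}\label{lem:octants}
Let $t$ be a threshold and let $s,r\in\Sigma$ be distinct. The
following hold:
\begin{enumerate}
\item every point of $\cls{V}_s(t)$ dominates $\cls{V}_{-s}(t)$;
\item if $\cls{V}_s(t)$ and $\cls{V}_r(t)$ are both nonempty, then one
of them contains a point that dominates the other.
\end{enumerate}
\end{lem}

\proof
(1) Let $u\in\cls{V}_s(t)$ and $v\in\cls{V}_{-s}(t)$ be distinct. Then
$s_i(u_i-v_i)\ge0$ for every $i$, and these inequalities are strict by
general position. Hence $\sgn(u-v)=s\in\Sigma$.

(2) Let $k$ be the only coordinate where $s$ and $r$ agree. Let
$u\in\cls{V}_s(t)$ and $v\in\cls{V}_r(t)$ be distinct. As in (1), the
sign of $u_i-v_i$ is $s_i$ for both $i\neq k$. The product of these two
signs is $s_k$, because $s$ is positive. So $u\to v$ if and only if
$s_ku_k>s_kv_k$. Now let $w$ maximize $s_kw_k$ over the union of the
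two octants. If $w\in\cls{V}_s(t)$, it dominates $\cls{V}_r(t)$; if
$w\in\cls{V}_r(t)$, it dominates $\cls{V}_s(t)$.
\qed

\begin{defi}
The \emph{digraph of the threshold} $t$, written $D(t)$, has vertex set
$\Sigma$. For distinct $s$ and $r$, it has an arc from $s$ to $r$ if
some point of $\cls{V}_s(t)$ dominates $V_r(t)$.
\end{defi}

Observe the asymmetry: the dominating point may come from the closed
octant, but only the open octant has to be dominated. This is what will
allow us to compare nearby thresholds.

\begin{lem}\label{lem:digraph}
Let $t$ be a threshold. The following hold:
\begin{enumerate}
\item if $s$ is a root of $D(t)$, then $\cls{V}_s(t)\neq\emptyset$;
\item if $\cls{V}_s(t)\neq\emptyset$ for some $s\in\Sigma$, then $D(t)$
has a root;
\item if $D(t)$ is strongly connected, then $\dom(T)\le4$.
\end{enumerate}
\end{lem}

\proof
Let $N=\{s\in\Sigma:\cls{V}_s(t)\neq\emptyset\}$. By
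Lemma~\ref{lem:octants}(2), the subdigraph of $D(t)$ induced by $N$ is
semicomplete.

(1) A root has an outgoing arc, and the definition of such an arc
provides a point of $\cls{V}_s(t)$.

(2) By Proposition~\ref{prop:camion}(1), some $s\in N$ reaches all of
$N$. For $r\notin N$, the set $V_r(t)$ is empty, so there is an arc from
$s$ to $r$ as well.

(3) By (1) we have $N=\Sigma$, so $D(t)$ is semicomplete. By
Proposition~\ref{prop:camion}(2), it has a cycle through its four
vertices. Write $s^+$ for the successor of $s$ on this cycle, and choose
$u^s\in\cls{V}_s(t)$ that dominates $V_{s^+}(t)$. We claim that the
points $u^s$, for $s\in\Sigma$, dominate $V$.

A point in an open positive octant is dominated, since $s^+$ ranges over
all of $\Sigma$. Every other point $v$ lies in a closed negative octant.
This is clear if $v$ differs from $t$ in all coordinates; and if
$v_i=t_i$ for some $i$, we are free to choose the $i$-th sign so that
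the product is $-1$. Thus $v\in\cls{V}_{-s}(t)$ for some $s\in\Sigma$,
and $u^s$ dominates $v$ by Lemma~\ref{lem:octants}(1).
\qed

\subsection{Critical thresholds}

We now need a way of locating a good threshold. Let
\[
G=\{\tfrac12,\tfrac32,\ldots,n+\tfrac12\}^3.
\]
For thresholds in $G$, open and closed octants coincide, and they
partition $V$. Each integer threshold $t\in[n]^3$ has eight
\emph{neighbors} in $G$, namely the points
$t+(\pm\frac12,\pm\frac12,\pm\frac12)$. We write $G_t$ for the set of
them.

\begin{lem}\label{lem:neighbors}
Let $t\in[n]^3$ and $z\in G_t$. Then
$V_s(t)\subseteq V_s(z)\subseteq\cls{V}_s(t)$ for every sign vector $s$.
Moreover, every root of $D(z)$ is a root of $D(t)$.
\end{lem}

\proof
For $v\in V$, the number $s_i(v_i-t_i)$ is an integer, and it differs
from $s_i(v_i-z_i)$ by $\frac12$. Both inclusions follow. Consequently,
a point of $\cls{V}_s(z)=V_s(z)$ that dominates $V_r(z)$ is also a
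point of $\cls{V}_s(t)$ that dominates $V_r(t)$. So every arc of $D(z)$
is an arc of $D(t)$.
\qed

\begin{defi}
A \emph{labeling} assigns to each $z\in G$ a sign vector $\ell(z)$ such
that $V_{\ell(z)}(z)\neq\emptyset$. A threshold $t\in[n]^3$ is
\emph{critical} for $\ell$ if there are nonnegative reals $\lambda_z$,
for $z\in G_t$, that add up to one and satisfy
\begin{equation}\label{eqn:critical}
\sum_{z\in G_t}\lambda_z\,\ell(z)=0.
\end{equation}
\end{defi}

In words, each label points toward some of the points of $V$, and a
threshold is critical if the labels around it can be balanced.

\begin{lem}\label{lem:critical}
Every labeling has a critical threshold.
\end{lem}

\proof
The cube $[\frac12,n+\frac12]^3$ is the union of the unit cubes centered
at the points $t\in[n]^3$, and the corners of the one centered at $t$
form $G_t$. On that unit cube, define
\[
F(x)=\sum_{z\in G_t}\Bigl(\prod_{i=1}^3\bigl(1-|x_i-z_i|\bigr)\Bigr)\,\ell(z).
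\]
The coefficients are nonnegative and add up to one. On any face of the
unit cube, only the corners of that face have nonzero coefficients.
Hence the definitions on different unit cubes agree where they overlap,
and $F$ is continuous on the whole cube.

If $z_i=\frac12$, every point of $V$ exceeds $z$ in coordinate $i$.
Since $V_{\ell(z)}(z)$ is nonempty, the $i$-th entry of $\ell(z)$ is
$1$. Likewise, that entry is $-1$ if $z_i=n+\frac12$. Thus $F_i=1$ on
the face $x_i=\frac12$, and $F_i=-1$ on the opposite face. By
Theorem~\ref{th:miranda}, $F(x)=0$ for some $x$. The center of a unit
cube containing $x$ is then critical.
\qed

\subsection{Main result for the upper bound}

Being critical is a linear feasibility condition. To refute it at $t$,
it is enough to exhibit a solution of the dual system, that is, a vector
$y$ with $y\cdot\ell(z)>0$ for all $z\in G_t$. For a suitable labeling,
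the sum of the roots of $D(t)$ turns out to be such a vector.

\begin{thm}\label{th:upper}
Every parity tournament is dominated by at most four vertices.
\end{thm}

\proof
Assume that $\dom(T)>4$. We define a labeling by distinguishing two
cases for each $z\in G$.

\smallskip\noindent
{\it Case 1: some positive octant of $z$ is nonempty.} Let $\ell(z)$ be
a root of $D(z)$. One exists by Lemma~\ref{lem:digraph}(2), and its
octant is nonempty by Lemma~\ref{lem:digraph}(1).

\smallskip\noindent
{\it Case 2: all positive octants of $z$ are empty.} Then the four
negative octants partition $V$. As $\dom(T)>4$, one of them is not
dominated by any single point of $V$; in particular, it is nonempty.
Let $\ell(z)$ be its sign vector.

\smallskip
By Lemma~\ref{lem:critical}, this labeling has a critical threshold
$t\in[n]^3$. Let $I\subseteq\Sigma$ be the set of roots of $D(t)$. Some
point of $V$ has first coordinate $t_1$. That point lies in a closed
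positive octant of $t$, because the first sign can be chosen freely.
Hence $I\neq\emptyset$, by Lemma~\ref{lem:digraph}(2). Also
$I\neq\Sigma$, by Lemma~\ref{lem:digraph}(3). Put
\[
y=\sum_{r\in I}r.
\]
Recall that $s\cdot s=3$, and that $s\cdot r=-1$ for distinct
$s,r\in\Sigma$. Therefore, for $s\in\Sigma$,
\begin{equation}\label{eqn:dual}
y\cdot s=
\begin{cases}
4-|I|>0 & \text{if } s\in I,\\
-|I|<0  & \text{if } s\notin I.
\end{cases}
\end{equation}
We claim that $y\cdot\ell(z)>0$ for every $z\in G_t$.

If $z$ falls under Case~1, then $\ell(z)$ is a root of $D(z)$. By
Lemma~\ref{lem:neighbors} it belongs to $I$, and the claim follows from
Expression~\eqref{eqn:dual}.

If $z$ falls under Case~2, write $\ell(z)=-s$ with $s\in\Sigma$. Any
point of $\cls{V}_s(t)$ would dominate $\cls{V}_{-s}(t)$ by
Lemma~\ref{lem:octants}(1), and this set includes $V_{-s}(z)$ by
Lemma~\ref{lem:neighbors}. But no single point dominates $V_{-s}(z)$.
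So $\cls{V}_s(t)$ is empty, and $s\notin I$ by
Lemma~\ref{lem:digraph}(1). Expression~\eqref{eqn:dual} now gives
$y\cdot\ell(z)=|I|>0$.

With the claim established, take the inner product of $y$ with both
sides of Expression~\eqref{eqn:critical}. The left-hand side becomes a
convex combination of positive numbers, while the right-hand side is
zero. This contradiction proves the theorem.
\qed

\section{Box covers in three dimensions}

All the terms of the sum in Theorem~\ref{th:sum} are now known for
$d=3$.

\begin{thm}\label{th:main}
The largest domination number of a parity tournament is $m=4$, and the
three-dimensional box-cover number is $g(3)=38$.
\end{thm}

\proof
Theorems~\ref{th:lower} and~\ref{th:upper} give $m=4$.
Expression~\eqref{eqn:count} then gives $g(3)=30+2\cdot4=38$.
\qed

\begin{exa}
Our proofs describe an extremal set explicitly. Start from the sixteen
points $b_R$ in the proof of Theorem~\ref{th:sum}. Leave as single
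points the six whose rules are linear orders. Replace each of the eight
majority points by a small copy of the nine-point set in
Theorem~\ref{th:majority}, and each of the two parity points by a small
copy of the set in Theorem~\ref{th:lower}, with coordinates reversed as
each rule requires. The result has $6+72+128=206$ points, and every box
cover of it uses at least $38$.
\end{exa}

The same constant serves for compact sets.

\begin{cor}
Every nonempty compact set $K\subseteq\R^3$ has a box cover with at most
$38$ points, and $38$ cannot be replaced by a smaller number.
\end{cor}

\proof
Let $v^1,v^2,\ldots$ be a sequence that is dense in $K$. For each $n$,
choose a $38$-tuple of points of $K$, with repetitions allowed, whose
boxes cover $v^1,\ldots,v^n$. By compactness, a subsequence of these
tuples converges to some $(p^1,\ldots,p^{38})\in K^{38}$. For fixed
$k$, the same pair of positions $i,j$ covers $v^k$ infinitely often
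along the subsequence, so $v^k\in\bx(p^i,p^j)$. The union of these
finitely many boxes is closed and contains a dense subset of $K$; hence
it contains $K$. Optimality follows from Theorem~\ref{th:main}, since
finite sets are compact.
\qed

\section{Closing remarks}

The box-cover numbers thus begin $2$, $4$, $38$. Several questions
remain beyond the reach of our arguments.

Theorem~\ref{th:sum} reduces $g(4)$ to the values of $\delta(R)$ for the
$256$ rules in dimension four. Those that ignore a coordinate are
covered by the results above, but we do not know the others. Our upper
bound depends on two features of three dimensions. First, two positive
octants agree in just one coordinate, which is what makes the digraph
of a threshold semicomplete on its nonempty octants. Second, the four
positive sign vectors form a simplex, so that every nonempty proper
subset of them is separated from the rest by a linear functional. Both
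features fail for the parity rule in dimension five. It would be
interesting to know how the domination number of that rule grows with
the (odd) dimension.

Finally, coloring each arc $u\to v$ of a parity tournament by
$\sgn(u-v)$ partitions the arcs into four partial orders. For any fixed
number of partial orders, the domination number is bounded, by the
theorem of Bousquet, Lochet, and Thomass\'e~\cite{BLT}. The question of
Sands, Sauer, and Woodrow~\cite{SSW} whether, in every three-colored
tournament, three vertices reach all others by monochromatic paths is
not decided by our results, since our example uses four colors.

\end{document}
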